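\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setenumerate{label=(\roman*),itemsep=0pt}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\centerline{\Large\bf THE EXTREMAL FUNCTION FOR HIGHLY CONNECTED}
\smallskip
\centerline{\Large\bf GRAPHS WITH NO $K_p$ MINOR}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
By a theorem of Thomason, the greatest number of edges per vertex in a graph with no $K_p$ minor is $(\alpha+o(1))p\sqrt{\ln p}$, where $\alpha=0.319\ldots$. We find the corresponding number for large $k$-connected graphs. It is asymptotically unchanged for $k\le p/2$. For $k\ge p/2$ it is $(2\alpha+o(1))\sqrt{k(p-k)\ln p}$, provided this grows faster than $p$. It is $O(p)$ if and only if $p-k=O(p/\ln p)$.
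\end{abstract}

\section{Introduction}

We work with finite simple graphs. The {\em density} of a non-null graph $G$ is $|E(G)|/|V(G)|$. For $0\le k\le p-2$ let
$$c_k(p)=\limsup_{n\to\infty}\ \frac1n\max\{|E(G)|:\ G\text{ is $k$-connected, has $n$ vertices and no $K_p$ minor}\},$$
and let
$$\alpha=\max_{0<q<1}\frac{q}{2\sqrt{\ln(1/(1-q))}}=0.319\ldots.$$
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $0\le k\le p-2$, and let $p\to\infty$.
\begin{enumerate}
\item If $k\le p/2$, then $c_k(p)=(\alpha+o(1))\,p\sqrt{\ln p}$.
\item If $k\ge p/2$ and $(p-k)\ln p/p\to\infty$, then $c_k(p)=(2\alpha+o(1))\sqrt{k(p-k)\ln p}$.
\item For all $k$ we have $c_k(p)=\Theta\big(p+\sqrt{p(p-k)\ln p}\,\big)$. In particular, $c_k(p)=O(p)$ if and only if $p-k=O(p/\ln p)$.
\end{enumerate}
\end{theorem}

\noindent
Thus, as a function of $k$, the extremal density is flat up to $p/2$ and then falls along a circular arc, after scaling.

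Here is the background. Mader~\cite{Mader} showed that for $p\le7$ a graph on $n\ge p-1$ vertices with no $K_p$ minor has at most $(p-2)n-\binom{p-1}2$ edges. For large $p$ random graphs violate this bound~\cite{BCE,FdlV,Kos}. Write $c(H)$ for the supremum of the densities of graphs with no $H$ minor. Kostochka~\cite{Kos} and Thomason~\cite{Tho84} found the order of $c(K_p)$, and Thomason~\cite{Tho01} later found its asymptotic value.

\begin{theorem}\label{thm:thomason}
$c(K_p)=(\alpha+o(1))\,p\sqrt{\ln p}$.
\end{theorem}

In their paper on bipartite linklessly embeddable graphs, McCarty and Thomas~\cite{McT} consider whether Mader's bound might nevertheless survive for all $p$. The dense random examples have bounded size for each $p$, and the usual way of enlarging them creates small cutsets. This suggests that connectivity may remove the factor $\sqrt{\ln p}$, and they record the following conjecture of Seymour and Thomas.

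\begin{conjecture}\label{conj:st}
For each $p\ge2$, all sufficiently large $(p-2)$-connected graphs $G$ with no $K_p$ minor satisfy $|E(G)|\le(p-2)|V(G)|-\binom{p-1}2$.
\end{conjecture}

The earlier results on large connected graphs that we know of need connectivity at least $p$. B\"ohme, Kawarabayashi, Maharry and Mohar~\cite{BKMM} proved that only finitely many $\frac{31}2(p+1)$-connected graphs have no $K_p$ minor. Kawarabayashi, Norin, Thomas and Wollan~\cite{KNTW} described the large $6$-connected graphs with no $K_6$ minor. Norin and Thomas have announced an extension to $p$-connected graphs with no $K_p$ minor (see~\cite{Norin}). For $k\le p-2$ and large $p$ we know of no published upper bound on $c_k(p)$ asymptotically better than Theorem~\ref{thm:thomason}.

Theorem~\ref{thm:main} covers the whole range from Theorem~\ref{thm:thomason} to Conjecture~\ref{conj:st}. It shows that connectivity does remove the factor $\sqrt{\ln p}$, and it identifies $p-O(p/\ln p)$ as the connectivity needed. In the linear range it gives $c_k(p)$ only up to a constant factor, so it does not decide the exact bound in Conjecture~\ref{conj:st}. It also leaves the following question.

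\begin{problem}
What is the asymptotic value of $c_k(p)$ when $p-k=O(p/\ln p)$? Is it $(1+o(1))p$ whenever $p-k=o(p/\ln p)$?
\end{problem}

The reason behind Theorem~\ref{thm:main} is that in a large dense $k$-connected graph the adjacencies among about $k$ of the $p$ branch sets are free of charge. Let $K^*_{j,k}$ be the graph obtained from $K_{j+k}$ by deleting the edges of a $K_k$. Most of the paper is spent on the following statement.

\begin{theorem}\label{thm:reduction}
For every $0<\eta<1$ there is a constant $C$ such that the following holds for all sufficiently large $p$. Let $5\le k\le p-2$, $j=p-k+3$ and $b=\min\{2j,\lfloor(k-3)/2\rfloor\}$. Then
$$c_k(p)\le(1+\eta)\max\{c(K^*_{j,k-3}),\,c(K_{b,b})\}+Cp.$$
\end{theorem}

To evaluate the right side we use results of Myers and Thomason~\cite{MyT} and Wales~\cite{Wales}.

\begin{theorem}\label{thm:book}
If $j\le k$ and $j\ln k/k\to\infty$, then $c(K^*_{j,k})\le(2\alpha+o(1))\sqrt{jk\ln k}$.
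\end{theorem}

\noindent
For $j=o(k)$ this is in~\cite{Wales}. When $j/k$ is bounded away from zero it follows from the main theorem of~\cite{MyT}, by giving weight $\sqrt{k/j}$ to the $j$ vertices of the clique and weight $\sqrt{j/k}$ to the others. The general case follows by passing to subsequences.

The main step toward Theorem~\ref{thm:reduction} is Theorem~\ref{thm:necklace}, which arranges many dense subgraphs in a ``necklace'' with $\ell$ hubs and $t$ strands, where $2t+\ell=k-3$. The name and the quantity $2t+\ell$ come from Geelen and Joeris~\cite{GJ}, who found such structures in graphs with a large $k$-connected set. Their necklaces do not serve our purpose, because we need every strand to run through the dense subgraphs themselves, and our proof is different.

Section~\ref{sec:notation} contains definitions and the results we quote. In Section~\ref{sec:lower} we construct the extremal graphs and derive Theorem~\ref{thm:main} from Theorem~\ref{thm:reduction}. Sections~\ref{sec:beads}--\ref{sec:assemble} prove Theorem~\ref{thm:reduction}.

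\section{Notation and Definitions}\label{sec:notation}

Disjoint subgraphs have no common vertex, and a path may consist of one vertex. A {\em separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that no edge joins $A-B$ to $B-A$. Its {\em order} is $|A\cap B|$. A {\em model} of $H$ in $G$ consists of disjoint non-empty connected sets, called {\em branch sets}, one for each vertex of $H$, such that adjacent vertices of $H$ get adjacent sets.

The next definitions depend on $p$, which will be clear from the context. A {\em bead} is a $20p$-connected graph with at most $p^{12}$ vertices. A set $\cQ$ of pairwise disjoint beads in $G$ is {\em $k$-joined} if every two of them are joined by $k$ disjoint paths of $G$.

A graph $Q$ is {\em $H$-flexible} if it has the following property. Let $s\le p$, and let $R_1,\ldots,R_s$ be disjoint subsets of $V(Q)$, each of size at most two. Let $F$ be a graph on $\{1,\ldots,s\}$ that, apart from isolated vertices, is isomorphic to a subgraph of $H$. Then $Q$ has a model $U_1,\ldots,U_s$ of $F$ with $R_i\subseteq U_i$ for all $i$.

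Let $N\ge3$, and let $Q_1,\ldots,Q_N$ be disjoint beads in $G$, indexed modulo $N$. A {\em $(t,\ell)$-necklace} on these beads consists of the following pairwise disjoint subgraphs of $G$.
\begin{enumerate}
\item For every $i$ there are $t$ paths from $Q_i$ to $Q_{i+1}$, called {\em links}, with no internal vertex in $Q_1\cup\cdots\cup Q_N$.
\item There are $\ell$ subgraphs called {\em hubs}. Every hub has one or two vertices in every $Q_i$, and it becomes connected if, whenever it has two, we join them by an edge.
\end{enumerate}

We will use the following known results.

\begin{theorem}\label{thm:tools}
\begin{enumerate}
\item {\rm\cite{AST}} Every $n$-vertex graph with no $K_p$ minor has a set of at most $p^{3/2}\sqrt n$ vertices whose deletion leaves components with at most $2n/3$ vertices each.
\item {\rm(Mader; see~\cite[Theorem~1.4.3]{Die})} Every graph of density $d\ge2\kappa$ has a $\kappa$-connected subgraph of density at least $d-\kappa$.
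\item {\rm\cite{TW}} In a $10s$-connected graph, any $s$ disjoint pairs of vertices can be joined by disjoint paths.
\item {\rm\cite{CGGHK}} There is $\delta>0$ such that the following holds for large $n$. Let $G$ be a $\kappa$-connected graph on $n$ vertices, and let $\delta q^2\kappa\ge\ln n$. If $S$ contains each vertex independently with probability $q$, then $G[S]$ is $\delta q^2\kappa$-connected with probability at least $9/10$.
\end{enumerate}
\end{theorem}

We also need the Grid Theorem~\cite{RS5} and the Flat Wall Theorem~\cite{RS13}. We state them together, using the version of~\cite[Theorems~1.4 and~1.5]{KTW}. We refer to that paper for the definitions of an $r$-wall, its outer cycle and its pegs. The {\em branch vertices} of a wall are its vertices of degree three.

\begin{theorem}\label{thm:flat}
For every $p$ there is $a$, and for every $p$ and $r$ there is $w$, with the following property. Let $G$ have tree-width at least $w$ and no $K_p$ minor. Then there are a set $Z$ of at most $a$ vertices, an $r$-wall $W$ in $G-Z$ with outer cycle $D$, and a separation $(X,Y)$ of $G-Z$ such that:
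\begin{enumerate}
\item $V(W)\subseteq Y$, and $X\cap Y$ is a subset of $V(D)$ containing all the pegs.
\item $G[Y]$ is a union of edge-disjoint subgraphs, called {\em cells}, and there is a set of vertices, called {\em nodes}, that includes $X\cap Y$. Every cell contains at most three nodes, and every vertex in more than one cell is a node.
\item The graph $\Gamma$ on the nodes, in which two nodes are adjacent if they lie in a common cell, is planar.
\end{enumerate}
\end{theorem}

\section{Proof of Main Theorem: The Extremal Graphs}\label{sec:lower}

The examples are many copies of one random graph, glued along a common set of $k$ vertices. The calculation is the usual first moment argument, as in~\cite{BCE,MyT}.

\begin{lemma}\label{lem:lower}
If $\lfloor p/2\rfloor\le k\le p-2$ and $(p-k)\ln p/p\to\infty$, then
$c_k(p)\ge(2\alpha-o(1))\sqrt{k(p-k)\ln p}$.
\end{lemma}

\begin{proof}
Let $j=p-k$, let $q$ attain the maximum that defines $\alpha$, and put $\Lambda=\ln p/\ln(1/(1-q))$. Fix $0<\varepsilon<1$, and let $n=\lfloor2(1-\varepsilon)^2\sqrt{jk\Lambda}\rfloor$. Then $n/p\to\infty$ and $n=O(p\sqrt{\ln p})$. Let $F$ be the random graph on $n$ vertices with edge probability $q$. With probability tending to one, $F$ has $(q/2+o(1))n^2$ edges and every two vertices have more than $k$ common neighbors, so that $F$ is $k$-connected. We claim that, with probability tending to one, the following also holds.
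\begin{quote}
$(*)$ There are no disjoint sets $A_1,\ldots,A_j,B_1,\ldots,B_k\subseteq V(F)$ such that $F$ has an edge between every $A_h$ and every $B_i$.
\end{quote}
Fix such sets, and let $x=\sum|A_h|$ and $y=\sum|B_i|$. At least $\varepsilon j$ of the sets $A_h$ have size at most $x/((1-\varepsilon)j)$, and at least $\varepsilon k$ of the sets $B_i$ have size at most $y/((1-\varepsilon)k)$. Since $xy\le n^2/4$, each of the resulting pairs satisfies $|A_h||B_i|\le(1-\varepsilon)\Lambda$. It is therefore non-adjacent with probability at least $p^{\varepsilon-1}$, independently of the other pairs. So all pairs are adjacent with probability at most $\exp(-\varepsilon^2jkp^{\varepsilon-1})$. There are at most $(p+1)^n$ choices for the sets, and $jk\ge p^2/(3\ln p)$ for large $p$. The claim follows.

Fix a graph $F$ with all these properties and a set $S$ of $k$ of its vertices. Let $G$ consist of many copies of $F$ that share $S$ and are otherwise disjoint. Then $G$ is $k$-connected. As the number of copies grows, the density of $G$ tends to
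$$\frac{|E(F)|-|E(F[S])|}{n-k}=(q/2+o(1))n=(1-\varepsilon)^2(2\alpha+o(1))\sqrt{jk\ln p}.$$
Suppose that $G$ has a model of $K_p$. At least $j$ branch sets avoid $S$. These are connected and pairwise adjacent, so they lie in one copy of $F$. Take $j$ of them as $A_1,\ldots,A_j$, and intersect the other $k$ branch sets with that copy. The result contradicts $(*)$. Since $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:reduction}]
The number $c_k(p)$ is non-increasing in $k$ and is at most $c(K_p)$. So (i) follows from Theorem~\ref{thm:thomason} and Lemma~\ref{lem:lower} with $k=\lfloor p/2\rfloor$.

In (ii) the lower bound is Lemma~\ref{lem:lower}. If $k<p/2+3$, the upper bound follows from Theorem~\ref{thm:thomason}. Otherwise let $j$ and $b$ be as in Theorem~\ref{thm:reduction}. Then $j\le k-3$, so Theorem~\ref{thm:book} gives $c(K^*_{j,k-3})\le(2\alpha+o(1))\sqrt{jk\ln p}$. Also $2b\le\min\{4j,k\}\le2\sqrt{jk}$, so Theorem~\ref{thm:thomason} gives the same bound for $c(K_{b,b})\le c(K_{2b})$. Finally $p=o(\sqrt{jk\ln p})$ and $\eta$ is arbitrary. This proves (ii).

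By (i) and (ii) there is a constant $f$ such that (iii) holds for $k\le k_0=\lfloor p-fp/\ln p\rfloor$. For $k>k_0$ we have $c_k(p)\le c_{k_0}(p)=O(p)$, and the graphs $K_{p-2,n}$ show that $c_k(p)\ge p-2$.
\end{proof}

\section{Proof of Main Theorem: Beads}\label{sec:beads}

The proof of Theorem~\ref{thm:reduction} has three parts. In this section we show that a large dense graph with no $K_p$ minor contains many disjoint flexible beads. In Section~\ref{sec:necklace} we use connectivity to string some of them into a necklace. In Section~\ref{sec:assemble} we route $p$ branch sets around the necklace and make them adjacent inside the beads.

\begin{lemma}\label{lem:many}
Let $p$ be sufficiently large, and let $G$ be a graph with $n$ vertices, density at least $d\ge p$ and no $K_p$ minor. Then $G$ has at least $n/p^{24}$ disjoint subgraphs, each with at most $p^{12}$ vertices and density greater than $d-p$.
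\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:tools}(i) repeatedly to components with more than $p^{12}$ vertices, and let $Z$ be the set of deleted vertices. When a component with $m$ vertices is split, charge $p^{3/2}/\sqrt m$ to each of its vertices. The charges to one vertex are dominated by a geometric series with ratio $\sqrt{2/3}$, and so $|Z|\le6p^{-9/2}n$.

We count the edges with an end in $Z$, using $c(K_p)\le p^2$. Choose a maximal set $Y\subseteq V(G)-Z$ whose vertices can be assigned distinct pairs of their neighbors in $Z$. Contracting each vertex of $Y$ into one vertex of its pair gives a minor on $Z$ in which all assigned pairs are adjacent. Hence $|Y|\le p^2|Z|$, and $G[Y\cup Z]$ has at most $2p^4|Z|\le n$ edges. By maximality, the neighbors in $Z$ of any vertex outside $Y\cup Z$ form a clique in that minor, so there are at most $p-2$ of them. Thus at most $(p-1)n$ edges have an end in $Z$.

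It follows that $G-Z$ has at least $(d-p+1)n$ edges. At least $n$ of them lie in components of density greater than $d-p$, and each component has at most $p^{24}$ edges.
\end{proof}

The next proof sets aside a random set of vertices for making connections, as Thomason does in~\cite{Tho01}.

\begin{lemma}\label{lem:flexible}
For every $0<\eta<1$ there is an integer $C\ge20$ such that the following holds for large $p$. If $Q$ is $Cp$-connected, has at most $p^{12}$ vertices and has density at least $(1+\eta)c(H)+Cp$, then $Q$ is $H$-flexible.
\end{lemma}

\begin{proof}
Let $q=\eta/8$, and choose $C\ge20$ so that $\delta q^2(C-2)\ge20$ and $q(C-2)\ge8$, where $\delta$ is as in Theorem~\ref{thm:tools}(iv). Let $R_1,\ldots,R_s$ and $F$ be as in the definition of flexibility. We may assume that every $R_i$ is non-empty. The graph $Q'=Q-\bigcup R_i$ is $(C-2)p$-connected and has density greater than $(1+\eta)c(H)$.

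Let $S$ contain each vertex of $Q'$ independently with probability $q$. With probability at least $9/10$ the graph $Q[S]$ is $20p$-connected. By the Chernoff bound, with probability at least $9/10$ every vertex of $Q$ has at least $4p$ neighbors in $S$. By Markov's inequality, with probability at least $1/2$ at most $4q|E(Q')|$ edges of $Q'$ have an end in $S$. Fix $S$ with all three properties. Since $(1-\eta/2)(1+\eta)\ge1$, the graph $Q'-S$ has density greater than $c(H)$. So it contains branch sets $U_i'$, one for each non-isolated vertex $i$ of $F$, with the required adjacencies.

It remains to connect the vertices of $R_i$ to each other and to $U_i'$. This requires joining at most $2p$ pairs of vertices outside $S$. Choose distinct neighbors in $S$ for the at most $4p$ ends of these pairs, and join them inside $Q[S]$ by Theorem~\ref{thm:tools}(iii).
\end{proof}

Next we simplify the graph between the beads. The argument is that of the reduction lemma for element-connectivity~\cite{HO,CK}.

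\begin{lemma}\label{lem:reduce}
Let $k\le p$, and let $\cQ$ be a $k$-joined set of beads in $G$. Let $e=uv$ be an edge with no end in a member of $\cQ$. Then $\cQ$ is $k$-joined in $G\backslash e$ or in $G/e$.
\end{lemma}

\begin{proof}
Suppose not. By Menger's theorem $G\backslash e$ has a separation $(A,B)$ of order at most $k-1$ with a member of $\cQ$ contained in each side. Likewise, the failure in $G/e$ gives a separation $(C,D)$ of $G$ of order at most $k$, with $u,v\in C\cap D$ and a member of $\cQ$ contained in each side. Beads are $(k+1)$-connected, so each member of $\cQ$ lies in exactly one side of each separation. Hence, after exchanging $C$ and $D$ if necessary, some member lies in $A\cap C$ and another lies in $B\cap D$.

Since $u,v\in C\cap D$, both $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$ are separations of $G$. Each separates these two beads, so each has order at least $k$. But their orders add up to $|A\cap B|+|C\cap D|\le2k-1$, a contradiction.
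\end{proof}

\section{Proof of Main Theorem: Necklaces}\label{sec:necklace}

\begin{theorem}\label{thm:necklace}
For all $p\ge3$ and $N\ge3$ there is $M$ with the following property. Let $3\le k\le p$, let $G$ have no $K_p$ minor, and let $\cQ$ be a $k$-joined set of at least $M$ beads in $G$. Assume that every edge of $G$ has an end in a member of $\cQ$. Then $G$ has a $(t,\ell)$-necklace with $2t+\ell=k-3$ on some $N$ members of $\cQ$.
\end{theorem}

We treat large and small tree-width separately. The theorem follows from Lemma~\ref{lem:large} and from Lemma~\ref{lem:small} applied with $k-3$ in place of $k$.

\begin{lemma}\label{lem:large}
For all $p,N$ there is $w$ such that, if $G$ and $\cQ$ are as in Theorem~\ref{thm:necklace} and $G$ has tree-width at least $w$, then $G$ has a $(0,k-3)$-necklace on $N$ members of $\cQ$.
\end{lemma}

\begin{proof}
Let $a,Z,W,D,X,Y$ and $\Gamma$ be as in Theorem~\ref{thm:flat}, where $r$ is large in terms of $p$ and $N$. Call a vertex of a cell {\em private} if it is not a node. All neighbors of a private vertex lie in its cell or in $Z$.

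There is an absolute constant $c_1$ such that deleting three vertices from a wall leaves a component containing all but at most $c_1$ of its branch vertices and pegs. If we delete the nodes of a cell from $W$, then this component contains a peg, and hence it contains no vertex of the cell. So every cell contains at most $c_1$ branch vertices of $W$.

Choose a central subwall $W_0$ of $W$ that is surrounded by $p^{12}+2$ disjoint concentric cycles of $W$, all disjoint from $W_0\cup D$. By the choice of $r$ we can make $W_0$ as large as we like.

\begin{claim}
Every path in $G[Y]$ from $W_0$ to $X\cap Y$ meets all of these cycles.
\end{claim}

\begin{proof}
Suppose that such a path avoids one of the cycles, say $C$. Let $I$ and $O$ be the components of $W-V(C)$ containing $W_0$ and $D$. Split $C$ into three paths, each having more than $c_1$ branch vertices and having neighbors in both $I$ and $O$. The given path has a subpath from $I$ to $O$ that is internally disjoint from $I\cup O$. Adding its interior to $I$, we obtain a model of $K_5$ in $G[Y]$ in which no branch set lies in a single cell. So every branch set contains a node. If a branch set meets a cell, then it contains a node of that cell. Therefore the nodes in the five branch sets form a model of $K_5$ in the planar graph $\Gamma$, a contradiction.
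\end{proof}

For each branch vertex $v$ of $W_0$ choose $Q(v)\in\cQ$ containing $v$ or a neighbor of $v$ in $W$. This is possible because every edge has an end in a member of $\cQ$. At most $4ap^{12}$ vertices $v$ are such that $Q(v)$ meets $Z$. Consider any other $v$. Since $Q(v)$ is connected and has at most $p^{12}$ vertices, the claim shows that $V(Q(v))\subseteq Y-X$. The bead $Q(v)$ is non-planar, so it is not a subgraph of $\Gamma$, and hence it contains a private vertex of some cell. Being $4$-connected, it has all its vertices in that cell.

A given cell arises in this way from at most $c_1+9$ vertices $v$, because $v$ either belongs to the cell or is adjacent in $W$ to one of its nodes. So if $W_0$ is large enough, there are $2^aN$ members of $\cQ$ that lie in distinct cells and avoid $Z$.

Let $Q$ be one of them, and take $k$ disjoint paths from $Q$ to another. At least $k-3$ of these paths avoid the nodes of the cell of $Q$, so they run through private vertices of that cell until they reach $Z$. We obtain $k-3$ disjoint paths from $Q$ to $Z$, each meeting $Q$ only in its first vertex and private except for its last vertex. For some $N$ of the beads, these paths end in the same $k-3$ vertices of $Z$. Each such vertex, together with its $N$ paths, is a hub.
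\end{proof}

For small tree-width we use a linear decomposition, a technique also used in~\cite{BKMM,KNTW}. A {\em chain of length $m$} consists of separations $(A_0,B_0),\ldots,(A_m,B_m)$ of $G$ and beads $Q_1,\ldots,Q_m\in\cQ$ such that for $1\le i\le m$
$$A_{i-1}\subseteq A_i,\qquad B_{i-1}\supseteq B_i,\qquad V(Q_i)\cap(A_{i-1}\cup B_i)=\emptyset.$$
We write $S_i=A_i\cap B_i$. The chain is {\em linked}, of {\em order} $\kappa$, if every $S_i$ has size $\kappa$ and there are $\kappa$ disjoint paths from $S_0$ to $S_m$.

\begin{lemma}\label{lem:chain}
For all $w,m$ there is $M$ such that, if $G$ has tree-width less than $w$ and $\cQ$ is a set of at least $M$ disjoint beads in $G$, then there is a linked chain of length $m$ and order at most $w$.
\end{lemma}

\begin{proof}
We first find a long chain whose separations have order at most $w$. Take a rooted tree-decomposition with bags of size at most $w$ in which every tree vertex has at most two children. For a tree vertex $x$ let $B_x$ be the union of the bags at $x$ and its descendants. Let $A_x$ be the union of the bag at $x$ and all bags at non-descendants. Let $n(x)$ be the number of members of $\cQ$ disjoint from $A_x$.

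Then $n(x)\ge M-w$ at the root and $n(x)=0$ at the leaves. Every non-leaf $x$ has a child $y$ with $n(y)\ge n(x)/2-w$. Descend through such children. If $M$ is large, we pass as many tree vertices as we like with $n$ dropping by more than $w$ from each one, $x$, to the next one, $y$. Some bead counted by $n(x)$ but not by $n(y)$ avoids the bag at $y$, and so it is disjoint from $A_x\cup B_y$. This gives the long chain.

Now we show by induction on $w$ that a long enough chain with orders at most $w$ yields a linked chain of length $m$ and order at most $w$. This is clear for $w=0$. Otherwise divide the chain into blocks of $m+1$ consecutive separations. Consider a block with first term $(A,B)$ and last term $(A',B')$. If $G[B\cap A']$ has $w$ disjoint paths from $A\cap B$ to $A'\cap B'$, then the block is a linked chain. If not, Menger's theorem gives a separation $(A'',B'')$ of $G$ of order less than $w$ with $A\subseteq A''\subseteq A'$ and $B\supseteq B''\supseteq B'$. If this happens for every block, then the new separations and the beads between the blocks form a chain, and induction applies.
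\end{proof}

The next lemma attaches one bead to many of the paths that pass by it.

\begin{lemma}\label{lem:window}
Let $J$ be a graph, let $X,Y\subseteq V(J)$ have size $\kappa$, and let $Q$ be a complete subgraph disjoint from $X\cup Y$. Suppose that $J$ has $\kappa$ disjoint paths from $X$ to $Y$, and also $k$ disjoint paths from $Q$ to $X\cup Y$. Then there are a set $\cP$ of $\kappa$ disjoint paths from $X$ to $Y$ and disjoint sets $T,L\subseteq\cP$ with $2|T|+|L|\ge k$ such that:
\begin{enumerate}
\item Every path in $T$ meets $Q$ in exactly one edge and its ends.
\item Every $P\in L$ has a {\em spur}: a path from $Q$ to $P$ that meets the members of $\cP$ only in its last vertex. The spurs are disjoint, and the union of $P$ and its spur has exactly one vertex in $Q$.
\item The other paths in $\cP$ are disjoint from $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cR$ be a set of $k$ disjoint paths from $Q$ to $X\cup Y$, each meeting $Q$ only in its first vertex. Call an edge {\em cheap} if it belongs to $Q$ or to a member of $\cR$. Choose $\cP$ with as few non-cheap edges as possible and, subject to that, as few edges as possible. Since $Q$ is complete, every $P\in\cP$ meets $Q$ in nothing, one vertex or one edge.

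The paths in $\cP$ cover $X\cup Y$. So every $R\in\cR$ has a first vertex on a member of $\cP$, which we call a {\em hit}. Let $R'$ be the initial segment of $R$ ending at its hit. Suppose that $P\in\cP$ contains the hits $r_1,r_2$ of two paths $R_1,R_2$. We could replace the subpath $r_1Pr_2$ by $R_1'$, $R_2'$ and an edge of $Q$. By the choice of $\cP$, every edge of $r_1Pr_2$ is therefore cheap. The members of $\cR$ are disjoint, so $r_1Pr_2$ contains an edge of $Q$. It follows that $P$ contains at most two hits, and at most one unless it uses an edge of $Q$.

Let $T$ consist of the paths that use an edge of $Q$. Let $L$ consist of the paths with exactly one vertex in $Q$, with that vertex as spur, and the paths disjoint from $Q$ that contain the hit of some $R$, with $R'$ as spur. Counting the $k$ hits gives $2|T|+|L|\ge k$.
\end{proof}

\begin{lemma}\label{lem:small}
For all $p,N,w$ there is $M$ with the following property. If $0\le k\le p$, the graph $G$ has tree-width less than $w$, and $\cQ$ is a $k$-joined set of at least $M$ beads in $G$, then $G$ has a $(t,\ell)$-necklace with $2t+\ell=k$ on $N$ members of $\cQ$.
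\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain} there is a linked chain of order $\kappa\le w$ whose length $m$ is as large as we like in terms of $w$ and $N$. Let $G^+$ be obtained from $G$ by making each of $Q_1,\ldots,Q_m$ complete. The $(A_i,B_i)$ remain separations. We will build the necklace in $G^+$ and remove the new edges at the end.

Let $J_i=G^+[B_{i-1}\cap A_i]$. It contains $\kappa$ disjoint paths from $S_{i-1}$ to $S_i$. Since $\cQ$ is $k$-joined, it also contains $k$ disjoint paths from $Q_i$ to $S_{i-1}\cup S_i$. Apply Lemma~\ref{lem:window} in every $J_i$ and concatenate the resulting paths. We get $\kappa$ disjoint paths from $S_0$ to $S_m$, which we call {\em strands}. Each strand meets each $S_i$ exactly once. Lemma~\ref{lem:window} gives a pair of disjoint sets of strands for each $i$. Some pair $(T,L)$ occurs for all $i$ in a set $I$ of size at least $m/3^\kappa$, and $2|T|+|L|\ge k$.

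If $|T|+|L|\ge k$, choose $N$ indices in $I$. Any $k$ strands in $T\cup L$, with their spurs to the chosen beads, are the hubs of a $(0,k)$-necklace in $G^+$.

Now assume that $t=k-|T|-|L|$ is positive. Then $t\le|T|$. The strands in $T$ run through all beads indexed by $I$, and we must close $t$ of them up into cycles. Let $Q'$ and $Q''$ be the beads with the least and greatest index in $I$. For $h<h'$, the {\em segment} of a strand is its subpath from $S_h$ to $S_{h'}$.

\begin{claim}\label{claim:straight}
There are $h<h'$ with $\min I\le h$ and $h'<\max I$ such that the interval $(h,h']$ contains at least $N$ members of $I$, and there are $k$ disjoint connected subgraphs of $G^+$ with the following properties. Each meets both $Q'$ and $Q''$. All their vertices outside $A_h\cup B_{h'}$ lie on segments. Every segment is contained in one of them or is disjoint from all of them.
\end{claim}

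\begin{proof}
A {\em pattern} is a set of pairs $(\Sigma,\epsilon)$, where the sets $\Sigma$ are disjoint non-empty sets of strands and $\epsilon\in\{0,1\}$. Say that it is {\em realized at $h$} if $G^+[A_h]$ has disjoint connected subgraphs, one for each pair, as follows. The subgraph for $(\Sigma,\epsilon)$ meets $S_h$ precisely in the vertices of $S_h$ on the strands in $\Sigma$, and it meets $Q'$ if $\epsilon=1$. The number of patterns is bounded in terms of $\kappa$, and $I$ is large. So we can choose $h<h'$, located as in the claim, at which the same patterns are realized.

Take disjoint paths $F_1,\ldots,F_k$ from $Q'$ to $Q''$, and consider the components of their intersections with $G^+[A_{h'}]$. Each component meets $S_{h'}$, because $Q''$ is disjoint from $A_{h'}$. So the components realize a pattern at $h'$, where we put $\epsilon=1$ for those meeting $Q'$. Realize the same pattern at $h$. Replace the component for $(\Sigma,\epsilon)$ by the corresponding subgraph of $G^+[A_h]$ together with the segments of the strands in $\Sigma$. The replacements are connected and disjoint, and each meets $B_{h'}$ in the same vertices as the component it replaces. Thus $F_1,\ldots,F_k$ turn into subgraphs as required.
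\end{proof}

Choose indices $i_1<\cdots<i_N$ in $I\cap(h,h']$, and call the corresponding beads {\em chosen}. Let $U$ be the union of the following:
\begin{itemize}
\item for each strand in $T$, its subpath from its last vertex in $Q_{i_1}$ to its first vertex in $Q_{i_N}$;
\item for each strand in $L$, its segment and its spurs to the chosen beads;
\item the beads $Q_{i_2},\ldots,Q_{i_{N-1}}$.
\end{itemize}

\begin{claim}\label{claim:close}
The graph $G^+-V(U)$ has $t$ disjoint paths from $Q_{i_1}$ to $Q_{i_N}$.
\end{claim}

\begin{proof}
At least $k-|T|-|L|=t$ of the subgraphs in Claim~\ref{claim:straight} avoid the segments of all strands in $T\cup L$. The remaining vertices of $U$ lie outside $A_h\cup B_{h'}$ and on no other strand, so these subgraphs avoid $U$. The strands in $T$ provide $|T|\ge t$ disjoint paths from $Q_{i_1}$ back to $Q'$, and as many from $Q''$ back to $Q_{i_N}$. These paths also avoid $U$.

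A set of fewer than $t$ vertices misses a member of each of these three families. The beads $Q'$ and $Q''$ are complete in $G^+$ and disjoint from $U$. So no such set separates $Q_{i_1}$ from $Q_{i_N}$ in $G^+-V(U)$, and the claim follows from Menger's theorem.
\end{proof}

Choose the paths in Claim~\ref{claim:close} with minimum total length. They are induced, and they meet the chosen beads only in their ends. They will be the links from $Q_{i_N}$ to $Q_{i_1}$. The other links are the subpaths of $t$ fixed strands in $T$ between consecutive chosen beads. The parts of $U$ that come from the other strands in $T\cup L$, including the spurs, are the hubs. There are $|T|-t+|L|=k-2t$ hubs, as required.

It remains to pass from $G^+$ to $G$, in both cases. An edge of a hub inside a chosen bead may simply be deleted, by the definition of a hub. Let $Q_i$ be a bead of the chain that was not chosen. The necklace uses at most $k\le p$ strands and closing paths in total. Each of them meets $Q_i$ in nothing, one vertex or one edge, and the spurs used avoid $Q_i$. Since $Q_i$ is $20p$-connected in $G$, Theorem~\ref{thm:tools}(iii) lets us replace these edges by disjoint paths of $Q_i$ that avoid the single vertices. Doing this for every such $i$ gives a necklace in $G$.
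\end{proof}

\section{Proof of Main Theorem: Assembling the Minor}\label{sec:assemble}

A necklace with $2t+\ell=k$ has two ways of producing $K_p$. When $t$ is small, all $p$ branch sets pass through one bead. When $t$ is large no bead needs to see them all, and we use arcs that each go almost half way around.

\begin{lemma}\label{lem:assemble}
Let $2\le k<p$, $j=p-k$ and $b=\min\{2j,\lfloor k/2\rfloor\}$. Suppose that $G$ has a $(t,\ell)$-necklace with $2t+\ell=k$ on $N=p^3$ beads, each of which is $K^*_{j,k}$-flexible and $K_{b,b}$-flexible. Then $G$ has a $K_p$ minor.
\end{lemma}

\begin{proof}
We describe $p$ branch sets. The $\ell$ hubs account for $\ell$ of them, and these {\em visit} every bead. Each of the other $2t+j$ branch sets will visit an arc of consecutive beads. We will ensure that every pair $Q_i,Q_{i+1}$ lies in at most $t$ arcs, so that these branch sets can be given distinct links from $Q_i$ to $Q_{i+1}$.

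Each branch set then has at most two prescribed vertices in each bead it visits. By flexibility we can connect them inside the bead. At the same time we can make the visiting branch sets adjacent according to any one subgraph of $K^*_{j,k}$ or of $K_{b,b}$. In particular, if two branch sets both visit a run of $\binom p2$ beads that have no other task, then they can be made adjacent in a bead of that run reserved for this pair.

\medskip\noindent\emph{Case:} $t<j$.

Let $o=\lfloor N/2\rfloor$. Take $t$ branch sets with arc $Q_N,Q_1,\ldots,Q_o$, take $t$ with arc $Q_o,\ldots,Q_N$, and take $j$ that visit only $Q_N$. In $Q_N$ we use $K^*_{j,k}$ to make the last $j$ branch sets adjacent to each other and to the other $k$. In $Q_o$ we use $K_{t,t}\subseteq K_{b,b}$ to join the first group to the second. Every remaining pair visits all of $Q_1,\ldots,Q_{o-1}$ or all of $Q_{o+1},\ldots,Q_{N-1}$.

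\medskip\noindent\emph{Case:} $t\ge j$.

Let $s=\lfloor t/j\rfloor$ and $r=2s+1\le p$. Choose $r$ {\em special} beads, numbered cyclically modulo $r$, with at least $\binom p2$ other beads between any two consecutive ones. Divide the $2t+j$ branch sets into groups indexed modulo $r$, where group $i$ has size
$$b_i=\lfloor(i+1)(2t+j)/r\rfloor-\lfloor i(2t+j)/r\rfloor.$$
The arc of group $i$ runs from special bead $i$ to special bead $i+s$.

Any two consecutive beads lie in the arcs of exactly $s$ consecutive groups. These groups have at most $\lceil s(2t+j)/r\rceil$ members in total, and this is at most $t$ because $sj\le t$. In particular $b_i\le t\le\lfloor k/2\rfloor$. Also $2t+j<(2s+3)j\le2jr$, so $b_i\le2j$. Thus $b_i\le b$ for all $i$.

Since $r=2s+1$, any two groups can be written as $i$ and $i+d$ with $0\le d\le s$. If $d<s$, then both visit all beads between special beads $i+d$ and $i+d+1$. If $d=s$, then we join the two groups completely in special bead $i+s$, using $K_{b,b}$. This is the only task of that bead. Finally, a hub visits all beads of every arc, so the pairs involving a hub are dealt with as well.
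\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $C_0$ be the constant of Lemma~\ref{lem:flexible}. Put $c^*=\max\{c(K^*_{j,k-3}),c(K_{b,b})\}$ and $d=(1+\eta)c^*+(2C_0+1)p$. Suppose that there are arbitrarily large $k$-connected graphs $G$ with no $K_p$ minor and density at least $d$. Let $M$ be given by Theorem~\ref{thm:necklace} for $N=p^3$, and take such a graph with at least $p^{24}M$ vertices.

By Lemma~\ref{lem:many} and Theorem~\ref{thm:tools}(ii), $G$ has a set $\cQ$ of $M$ disjoint $C_0p$-connected subgraphs, each with at most $p^{12}$ vertices and density at least $(1+\eta)c^*+C_0p$. They are beads, and by Lemma~\ref{lem:flexible} they are $K^*_{j,k-3}$-flexible and $K_{b,b}$-flexible. Since $G$ is $k$-connected, $\cQ$ is $k$-joined.

Apply Lemma~\ref{lem:reduce} repeatedly. We obtain a minor $G'$ of $G$ that contains the members of $\cQ$, in which $\cQ$ is still $k$-joined and every edge has an end in a member of $\cQ$. By Theorem~\ref{thm:necklace}, $G'$ has a $(t,\ell)$-necklace with $2t+\ell=k-3$ on $p^3$ members of $\cQ$. By Lemma~\ref{lem:assemble}, applied with $k-3$ in place of $k$, the graph $G'$ has a $K_p$ minor, a contradiction. Hence $c_k(p)\le d$. This proves Theorem~\ref{thm:reduction}, and with it Theorem~\ref{thm:main}.
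\end{proof}

\end{document}
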